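# Sharp Weibel vanishing for the motivic cohomology of local rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a local ring of dimension $d$, essentially of finite type over a field or over a Dedekind domain of characteristic zero. We prove that its integral motivic cohomology of weight $i\ge d$ vanishes in all degrees greater than $i$, and that the same holds for its henselisation when $i\geq d-1$. Motivic Weibel vanishing gives the bound $i+d$, which we show is attained in every weight $i\le d-2$. No prime is inverted, and resolution of singularities is not assumed.

## 1. Introduction

Elmanto–Morrow [EM] over a field, and Bouis [B1] in general, attach to every qcqs scheme $X$ motivic complexes $\mathbb Z(i)^{\rm mot}(X)$ which refine its non-connective $K$-theory. Bouis's motivic Weibel vanishing [B2, Theorem G] says that
$$H^j_{\rm mot}(X,\mathbb Z(i))=0\quad\text{for } j>i+d$$
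when $X$ is noetherian of dimension $d$. For a smooth variety, the summand $d$ is only a cohomological dimension, because the local rings have no cohomology above degree $i$. Singular local rings can have cohomology up to degree $i+d$. We show that this happens only in low weights.

Call a local ring *geometric* if it is essentially of finite type over a field, or over a Dedekind domain of characteristic zero such as $\mathbb Z$ or $\mathbb Z_p$.

**Theorem A** (Local vanishing; see Theorems 4.3 and 4.4). *Let $A$ be a geometric local ring of dimension $d$, with henselisation $A^h$, and let $j>i\geq0$ be integers. Then*
$$H^j_{\rm mot}(A,\mathbb Z(i))=0\ \text{ if } i\ge d,\qquad H^j_{\rm mot}(A^h,\mathbb Z(i))=0\ \text{ if } i\ge d-1.$$

The henselian statement for $d\le2$ is proved in [EM, Section 9] over a field, and follows in general from [B2, Corollary 2.10 and Proposition 2.14]. The rational statement follows from $K$-theory [B2, Proposition 2.4 and Remark 2.5]. The content of Theorem A is the vanishing of torsion in every dimension, including torsion at the residue characteristic. The henselian range of weights cannot be enlarged.

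**Theorem B** (Sharpness; see Proposition 4.6). *For $0\le i\le d-2$, there is a geometric local ring $A$ of dimension $d$ such that $H^{i+d}_{\rm mot}(A,\mathbb Z(i))$ and $H^{i+d}_{\rm mot}(A^h,\mathbb Z(i))$ are nonzero.*

Bouis recovers $\mathbb Z(i)^{\rm mot}$ from lisse motivic cohomology, the left Kan extension of the classical theory from smooth $\mathbb Z$-algebras, by pro cdh sheafification [B2, Corollary C]. In the range of Theorem A, no blowups are needed.

**Corollary C** (Global form; see Corollary 4.5). *Let $X$ be a noetherian scheme of dimension $d$ with geometric local rings. Let $\tau$ be the Nisnevich topology and $i\ge d-1$, or the Zariski topology and $i\geq d$. Then*
$$(L_\tau\mathbb Z(i)^{\rm lisse})(X)\xrightarrow{\ \sim\ }\mathbb Z(i)^{\rm mot}(X).$$
*In particular $H^j_{\rm mot}(X,\mathbb Z(i))=0$ for $j>i+\operatorname{cd}_\tau X$. If $X$ is defined over a field, the top group allowed by Weibel vanishing is*
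$$H^{i+d}_{\rm mot}(X,\mathbb Z(i))\cong H^d_\tau(X,\widehat{\mathcal K}^M_i).$$

We deduce Theorem A from a motivic analogue of the rigidity theorems of Gabber [G1] and Clausen–Mathew–Morrow [CMM].

**Theorem D** (Rigidity; see Theorem 4.2). *Let $B$ be of finite type over a field or over a discrete valuation ring of characteristic zero, and let $B^h_I$ be its henselisation along an ideal $I$. For every prime $p$ and every weight $i\ge\dim B-1$, the following square is cartesian:*
$$\begin{array}{ccc}\mathbb F_p(i)^{\rm mot}(B^h_I)&\longrightarrow&\mathbb F_p(i)^{\rm syn}(B^h_I)\\ \downarrow&&\downarrow\\ \mathbb F_p(i)^{\rm mot}(B/I)&\longrightarrow&\mathbb F_p(i)^{\rm syn}(B/I).\end{array}$$

The same critical weight occurs in the restriction isomorphism of Kerz–Esnault–Wittenberg for relative zero-cycles with invertible coefficients [KEW].

As in Tate's acyclicity theorem, we reduce Theorem D to a Mayer–Vietoris property for covers of a henselian affinoid by two pieces. We test this property on simplices of large radius, an idea from rigid motives [Ay] and analytic $K$-theory [KST]. A subdivision in the spirit of [Bl] shows that every obstruction dies on such simplices (Section 3). A uniform rigidity statement shows that no nonzero obstruction can die there (Section 2). For invertible coefficients, that statement is an adaptation of the Suslin–Gabber argument. For $p$-torsion in characteristic $p$, we obtain it from a trace formula for finite étale maps to a polydisc, constructed by the method of Kedlaya [Ke] and Achinger [Ac].

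The finite type hypothesis is used for Bloch's moving lemma and for Noether normalisation. We do not know whether Theorem A holds for all noetherian local rings.

### Notation

Degrees are cohomological. A functor on rings is *finitary* if it commutes with filtered colimits, and *rigid* if it inverts $R\to R/I$ for every henselian pair $(R,I)$. We fix a prime $p$ and a weight $i\ge0$, and put
$$\mathcal F=\mathbb F_p(i)^{\rm mot},\qquad T=\tau^{>i}\mathbb F_p(i)^{\rm syn},\qquad \Phi=L_{\rm cdh}T.$$
We write $\Phi(R,I)$ for the fibre of $\Phi(R)\to\Phi(R/I)$. When an element $f\in R$ is specified, $R^h$ denotes the henselisation along $(f)$, and
$$\Psi(R)=\Phi(R^h,f).$$

## 2. Uniform rigidity on discs

The goal of this section is Proposition 2.7. It says that all classes on a relative disc become constant on one smaller disc.

### 2.1. Recollections

We use the following results.

1. There is a fibre sequence $\mathcal F\to\mathbb F_p(i)^{\rm syn}\to\Phi$ of finitary Nisnevich sheaves [B1, Theorem 5.10].
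2. The functor $T$ is rigid [B2, proof of Proposition 2.7]. The sheaf $\Phi$ is in degrees $>i$ and agrees with $T$ on henselian valuation rings. It satisfies Milnor excision, by [B2, Lemma 4.11] and [EHIK, Theorem 3.3.4].
3. On smooth schemes over a field, $\mathcal F$ is classical motivic cohomology [EM, Theorem 1.1]. It therefore has homotopy invariance, purity and transfers, and is locally in degrees $\le i$. On these schemes, $\mathbb F_p(i)^{\rm syn}$ is the étale cohomology of $\mu_p^{\otimes i}$, or of $\Omega^i_{\log}[-i]$ in characteristic $p$. We also use these facts for cofiltered limits of smooth schemes.
4. If $X$ is proper over a henselian pair $(R,I)$, torsion étale cohomology of $X$ is unchanged by restriction to $X_{R/I}$ (proper base change and [G2]).

**Lemma 2.1.**

1. *For a ring $R$, the complex $\mathcal F(R)$ is in degrees $\le i$ if and only if $T(R)\to\Phi(R)$ is an equivalence.*
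2. *Let $R\to R'$ be integral, with $R[1/f]=R'[1/f]$. Then $\Phi(R,f)\simeq\Phi(R',f)$ and $\Psi(R)\simeq\Psi(R')$.*
3. *If $R\subset R'$ and $fR'\subset R$, then $\Psi(R)\simeq\Psi(R')$.*

*Proof.* The complex $\mathcal F(R)$ is an extension of the fibre of $T(R)\to\Phi(R)$, which is in degrees $>i$, by $\tau^{\le i}\mathbb F_p(i)^{\rm syn}(R)$. This gives (1). Part (2) follows from cdh descent and finitariness, since henselisation commutes with integral base change.

In (3), the common ideal $J=fR'$ satisfies $J^2\subset fR\subset J$. Its henselisation depends only on the nonunital ring $J$ [CMM, Section 3]. Milnor excision and nil-invariance now apply. ∎

We will also use a consequence of Zariski's main theorem:

> (Z) If $S$ is noetherian and henselian along $f$, and $C$ is a finite type $S$-algebra with $C/f$ finite over $S/f$, then $C^h$ is finite over $S$.

To see this, embed the quasi-finite locus of $C$ in a finite $S$-scheme, and lift the idempotent which cuts out $\operatorname{Spec}C/f$.

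**Definition 2.2.** Let $O$ be a field or a discrete valuation ring of characteristic zero, or a finitely generated field of positive characteristic. An *admissible pair* $(B,f)$ is a domain $B$ of finite type over $O$ and a nonzero $f\in B$ such that:

- $B[1/f]$ is a regular algebra over $\operatorname{Frac}O$;
- if $O$ has characteristic $p$, then $\Omega^1_{B[1/f]/\mathbb F_p}$ has a basis of the form $df,dy_1,\dots,dy_s$.

If $(B,f)$ is admissible, so is $(B[x],f)$. For $a\in B$, let $[a]$ be the $B$-algebra endomorphism of $B[x_1,\dots,x_m]$ which multiplies every variable by $a$.

### 2.2. Invertible coefficients

**Lemma 2.3.** *Let $(B,f)$ be admissible, of characteristic different from $p$. For $N\gg0$, the maps $[f^N]$ and $[0]$ agree on $H^*\mathcal F(B[x]^h[1/f])$.*

*Proof.* Put $R=B[x]^h$. Since $p$ is invertible in $B[1/f]$, we can choose $N$ with $f^N\in p^2fB$. Let $C$ be an affine étale neighbourhood of $V(f)$ in $\mathbb A^1_B$, so that $R$ is the colimit of the rings $\mathcal O(C)$. Choose a finite $\mathbb P^1_B$-scheme $\overline C$ in which $C$ is open and schematically dense.

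The scheme $X=\overline C\times_BR$ has no $p$-torsion. Let $\mathcal J$ be the ideal of its boundary $D=X\setminus C_R$. The maps $[0]$ and $[f^N]$ give sections $s_0,s_1$ of $C_R$ which agree modulo $f^N$. Hence $\mathcal O(s_1-s_0)$ defines a class in $H^1_{\text{ét}}(X,(1+p^2f\mathcal J)^\times)$.

Let $\jmath:C_R[1/f]\to X$ be the inclusion. There is an exact sequence of étale sheaves
$$1\to \jmath_!\mu_p\to(1+pf\mathcal J)^\times\xrightarrow{\ p\ }(1+p^2f\mathcal J)^\times\to1.$$
On $C_R[1/f]$ this is the Kummer sequence. At the other points, exactness follows from Hensel's lemma and the identity $(1+py)^p=1+p^2(y+y^2Q(y))$ with $Q\in\mathbb Z[y]$. By base change, $H^2_{\text{ét}}(X,\jmath_!\mu_p)=0$. So $s_1-s_0$ is divisible by $p$ in $\operatorname{Pic}(X,D)$.

Let $\kappa$ be a residue field of $U=\operatorname{Spec}B[1/f]$. Pull this relation back to the normal compactification of the curve $C_\kappa$, over the ind-smooth $\kappa$-algebra $R_\kappa=R\otimes_B\kappa$. There the relative Picard group is the group of finite correspondences modulo homotopy [MVW, Theorem 7.16]. Thus $s_0$ and $s_1$ act in the same way on mod $p$ motivic cohomology. Taking the colimit over $C$, we get $[f^N]=[0]$ on $H^*_{\rm mot}(R_\kappa,\mathbb F_p(q))$ for all $q$.

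Finally, filter $\mathcal F(R[1/f])$ by codimension of supports in $U$. This filtration is finite, and by purity its graded pieces are sums of the complexes $\mathbb F_p(i-c)^{\rm mot}(R_\kappa)[-2c]$. So a power of $[f^N]$ kills the kernel of the idempotent $[0]$ on cohomology. ∎

### 2.3. Characteristic $p$

**Lemma 2.4.** *For every field $k$ of characteristic $p$, the polynomial ring $k[z_1,\dots,z_r,f]$ satisfies $\Psi(k[z_1,\dots,z_r,f])=0$.*

*Proof.* Put $P_r=k[z_1,\dots,z_r,f]^h$. By Lemma 2.1(1) and rigidity of $T$, it suffices to show that $\mathcal F(P_r/f)$ and $\mathcal F(P_r)$ are in degrees $\le i$. For the first, this is homotopy invariance. The Gysin map from $P_r/f$ to $P_r$ is zero, because this divisor is principal and admits a retraction. It remains to treat $P_r[1/f]$, which we do by induction on $r$. For $r=0$ this ring is a field.

A class of degree $>i$ on $P_r[1/f]$ vanishes generically, so it is supported on $V(w)$ for some $w\in P_r\setminus fP_r$. After a change of variables, we may assume that $w\bmod f$ is monic in $z_r$, of degree $n$. By (Z), the ring $P_r/w$ is finite over $P_{r-1}$. Nakayama's lemma then gives a monic polynomial $w'\in P_{r-1}[z_r]$ of degree $n$ in $wP_r$. The quotient $w'/w$ is a unit modulo $f$, hence a unit. Moreover $P_{r-1}[z_r]/w'=P_r/w'$, as the left side is henselian along $f$.

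By Nisnevich excision, our class comes from $P_{r-1}[1/f][z_r]$. It vanishes by homotopy invariance and induction. ∎

**Lemma 2.5.** *Let $R\to R'$ be a finite map of noetherian rings which is étale after inverting $f\in R$. There is a trace $\Phi(R',f)\to\Phi(R,f)$. It commutes with base change and with the equivalences of Lemma 2.1(2), is additive on products, and is the identity if $R'=R$.*

*Proof.* Consider the cdh sheaf $C\mapsto\Phi(C\otimes_RR',f)$ on $R$-algebras. It vanishes on every henselian valuation ring $V$ in which $f$ is not a unit. This is clear if $f=0$ in $V$. Otherwise, the integral closure of $V$ in $V[1/f]\otimes_RR'$ is a finite product of henselian valuation rings, and we apply Lemma 2.1(2) and rigidity of $T$.

This sheaf is therefore the extension by zero of its restriction to $R[1/f]$-algebras. That restriction is the sheafification of $C\mapsto T(C\otimes_RR')$. The finite étale trace of the étale sheaf $\mathbb F_p(i)^{\rm syn}$ gives the required map, with the stated properties. ∎

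**Lemma 2.6.** *Let $(B,f)$ be admissible, of characteristic $p$. For $N\gg0$, the maps $[f^N]$ and $[0]$ agree on $H^*\Psi(B[x])$.*

*Proof.* We may assume that $f$ is not a unit. We first construct a polynomial ring $S$ over a field, with $f$ among its variables, and a finite map $S^h\to B^h$ which is étale after inverting $f$.

Multiply the $y_\nu$ of Definition 2.2 by a power of $f^p$, so that they lie in $fB$. Choose a transcendence basis $w_1,\dots,w_r$ of the base field $O$ over $\mathbb F_p$. Choose also $w_{r+1},\dots,w_s\in B$ lifting a Noether normalisation of $B/f$ over $O$. The numbering is consistent, since $s+1=r+\dim B$. Put
$$z_\nu=w_\nu^p+y_\nu,\qquad S=\mathbb F_p(z_1,\dots,z_r)[z_{r+1},\dots,z_s,f].$$

There is a finitely generated $\mathbb F_p$-subalgebra $C\subset B$, containing $f$, the $w_\nu$ and the $y_\nu/f$, from which $B$ is obtained by inverting the nonzero polynomials in $w_1,\dots,w_r$. If we invert the nonzero polynomials in $z_1,\dots,z_r$ instead, we get a finite type $S$-algebra. It has the same reduction modulo $f$ as $B$, hence the same henselisation. As $B/f$ is finite over $S/f$, fact (Z) shows that $S^h\to B^h$ is finite. It is étale after inverting $f$, because $dz_\nu=dy_\nu$.

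Let $e\in (B^h\otimes_{S^h}B^h)[1/f]$ be the idempotent of the diagonal. For $N\gg0$, write
$$f^Ne=\sum_{\nu=1}^n a_\nu\otimes b_\nu,\qquad a_\nu,b_\nu\in B^h.$$
Let $\alpha(x)\in H^*\Psi(B[x])$ satisfy $\alpha(0)=0$. The trace of $\alpha(\sum a_\nu x_\nu)$ lies in $H^*\Psi(S[x_1,\dots,x_n])$, which is zero by Lemma 2.4. Base change along the map $S[x_1,\dots,x_n]^h\to B[x]^h$, $x_\nu\mapsto b_\nu x$, gives
$$\operatorname{Tr}_{(B^h\otimes_{S^h}B[x]^h)/B[x]^h}\ \alpha\Big(\sum_\nu(a_\nu\otimes b_\nu)\,x\Big)=0.$$

By Lemma 2.1(2), we may replace the tensor product by the product of its images in the diagonal and non-diagonal factors. The argument of $\alpha$ is $f^Nx$ on the first and $0$ on the second. So the trace equals $\alpha(f^Nx)$, which is therefore zero. The exponent $N$ does not depend on $\alpha$. ∎

**Proposition 2.7** (Uniform rigidity). *Let $(B,f)$ be admissible and $m\ge0$. Put $G(R)=\Psi(R)$ if $B$ has characteristic $p$, and $G(R)=\mathcal F(R^h[1/f])$ otherwise. For $N\gg0$, the maps $[f^N]$ and $[0]$ agree on $H^*G(B[x_1,\dots,x_m])$.*

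*Proof.* Scale one variable at a time, and apply Lemma 2.3 or 2.6 over the polynomial ring in the other variables. ∎

## 3. A Mayer–Vietoris theorem

In this section, $(B,f)$ is admissible, $U=\operatorname{Spec}B[1/f]$, and $g\in B[1/f]$ is nonzero. The *Laurent square* of $g$ consists of the following subrings of $\operatorname{Frac}B$:
$$B_0=B,\qquad B_1=B[g],\qquad B_2=B[f/g],\qquad B_{12}=B[g,f/g].$$
It describes the cover by $|g|\le1$ and $|g|\ge|f|$. All four pairs $(B_\epsilon,f)$ are admissible. Put $U_\epsilon=\operatorname{Spec}B_\epsilon^h[1/f]$, and let the *defect* $\mathcal D$ be the total fibre of the square $\mathcal F(U_\epsilon)$. We will prove that $\mathcal D=0$ when $\dim B\le i+1$ (Theorem 3.6).

### 3.1. The defect

**Lemma 3.1.** *The total fibre of the square $\Psi(B_\epsilon)$ is naturally equivalent to $\mathcal D[1]$.*

*Proof.* Let $X\subset\mathbb P^1_B\times_B\mathbb P^1_B$ be the closure of the graph of $(g,g/f)$. It is covered by $X_1=\{g\ne\infty\}$ and $X_2=\{g/f\ne0\}$. Put $X_0=X$ and $X_{12}=X_1\cap X_2$. Each map $X_\epsilon\to\operatorname{Spec}B_\epsilon$ is proper, and is an isomorphism away from $V(f)$.

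The functor $Q(R)=\operatorname{cofib}(\Phi(R,f)\to\Phi(R[1/f]))$ is a finitary cdh sheaf, which vanishes if $f$ is zero or invertible. Hence $Q(B_\epsilon^h)\simeq Q(B_\epsilon)\simeq Q(X_\epsilon)$, and these complexes form a cartesian square. So the squares $\Psi(B_\epsilon)$ and $\Phi(U_\epsilon)$ have the same total fibre.

Let $\mathcal G$ be a torsion étale sheaf on $U$, and $\jmath:U\to X$ the inclusion. Base change identifies $R\Gamma_{\text{ét}}(U_\epsilon,\mathcal G)$ with $R\Gamma_{\text{ét}}(X_\epsilon\cap V(f),R\jmath_*\mathcal G)$. The square $\mathbb F_p(i)^{\rm syn}(U_\epsilon)$ is therefore cartesian. We conclude by the fibre sequence of Section 2.1. ∎

**Definition 3.2.** Let $\theta=b/a\in(0,1)$ be rational. A *point of slope $\theta$* is a map from $B[1/f]$ to a valued field, of any rank, such that
$$|B|\le1,\qquad |f|<1,\qquad |g|^a=|f|^b.$$
A closed subset of $U$ *omits* $\theta$ if no such point lies over it. It is *negligible* if it is a finite union of closed subsets, each of which omits some slope.

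**Lemma 3.3.** *Removing the preimage of a negligible subset from each $U_\epsilon$ does not change the defect.*

*Proof.* We remove the finitely many pieces one at a time. Cohomology of a pro-étale $U$-scheme with supports in a closed subset $W\subset U$ depends only on its pullback to $W$. It is thus enough to prove the following when $W$ omits a slope $b/a$: the square $W\times_UU_\epsilon$ is a disjoint union of two squares, each with two parallel maps which are isomorphisms.

Let $C$ be the image of $B^h$ in $\mathcal O(W\times_UU_0)$. Then $W\times_UU_\epsilon=\operatorname{Spec}C_\epsilon^h[1/f]$, where $C_1$ is formed inside $C[1/f]$, and $C_2,C_{12}$ inside $C[1/f][1/g]$. These schemes do not change if we replace $C$ by a finite extension inside $C[1/f]$.

Put $\lambda=g^a/f^b$. Since $W$ omits $b/a$, the closure of the graph of $\lambda$ in $\mathbb P^1_C$ meets $V(f)$ only along $\lambda=0$ and $\lambda=\infty$. As $C$ is henselian along $f$, this closure is finite over $C$ and splits into two parts. The function $\lambda$ is regular on the first, and $1/\lambda$ is regular on the second.

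On the first part, $g^a=\lambda f^b$ shows that $g$ is integral. After a finite extension we have $C_1=C$ and $C_{12}=C_2$ there. On the second part, $(f/g)^a=f^{a-b}/\lambda$, and in the same way $C_2=C$ and $C_{12}=C_1$. ∎

### 3.2. Simplices of large radius

For $N\ge0$, consider the simplicial ring
$$B^m_N=B[x_0,\dots,x_m]/(x_0+\dots+x_m-f^N)\cong B[x_1,\dots,x_m].$$
The coordinates $t_\nu=x_\nu/f^N$ identify $\operatorname{Spec}B^m_N[1/f]$ with $U\times\Delta^m$. The points of Definition 3.2 for $B^m_N$ satisfy $|t_\nu|\le|f|^{-N}$. Let $\mathcal D^m_N$ be the defect of $(B^m_N,f,g)$, so that $\mathcal D_N^0=\mathcal D$.

From now on, we represent $\mathcal F$ by a presheaf of complexes. For a semi-simplicial complex $K^\bullet$, let $\operatorname{Tot}_MK^\bullet$ be the total complex of $K^M\to\dots\to K^0$, where the maps are the alternating sums of the faces.

**Lemma 3.4.** *For every $M\ge0$, there is an $N$ such that $\mathcal D\to\operatorname{Tot}_M\mathcal D^\bullet_N$ is injective on cohomology.*

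*Proof.* Let $\widetilde{\mathcal D}^\bullet_N$ be the cone of the map from the constant simplicial object $\mathcal D$ to $\mathcal D^\bullet_N$. These cones form an inverse system in $N$, with transition maps induced by $[f]$.

Apply Proposition 2.7 to the four rings $B_\epsilon$, together with Lemma 3.1 in characteristic $p$. It shows that for each $m$, all sufficiently long transition maps of $(\widetilde{\mathcal D}^m_N)_N$ vanish on cohomology. This property is stable under finite extensions. So there is an $N$ for which $\operatorname{Tot}_M\widetilde{\mathcal D}_N^\bullet\to\operatorname{Tot}_M\widetilde{\mathcal D}_0^\bullet$ is zero on cohomology.

The boundary map $H^{*-1}\operatorname{Tot}_M\widetilde{\mathcal D}^\bullet_N\to H^*\operatorname{Tot}_M\mathcal D$ factors through this map, so it vanishes. As $\mathcal D$ is a direct summand of $\operatorname{Tot}_M\mathcal D$, the lemma follows. ∎

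Let $\mathcal S_m$ be the family of closed subsets of $U\times\Delta^m$ which meet $U\times F$ in codimension at least $i$, for every face $F\subseteq\Delta^m$.

**Lemma 3.5.** *For every affine étale $U$-scheme $V$, the simplicial complex*
$$m\longmapsto\operatorname*{colim}_{W\in\mathcal S_m}\mathcal F\big(V\times_U((U\times\Delta^m)\setminus W)\big)$$
*has acyclic total complex.*

*Proof.* By homotopy invariance, we must show that the total complex of $\operatorname{colim}_W\mathcal F_W(V\times\Delta^\bullet)$ maps to $\mathcal F(V)$ by an equivalence.

Suppose first that we allow all supports in $V\times\Delta^\bullet$ satisfying the analogous codimension conditions. The statement then follows from Levine's identification of the homotopy coniveau tower with the slice tower [Le, Theorem 7.1.1], since weight-$i$ motivic cohomology is $i$-effective. In positive characteristic, we apply this over the prime field and pass to the limit.

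By purity, the complex with all these supports is $(z^i(V,\bullet)/p)[-2i]$, where $z^i$ is Bloch's cycle complex. Choose a finite $U$-scheme $\overline V$ containing $V$ as a dense open subset. Restricting to supports pulled back from $\mathcal S_\bullet$ replaces $z^i(V,\bullet)$ by the image of $z^i(\overline V,\bullet)$. Bloch's moving lemma [Bl] says that the inclusion of this image is a quasi-isomorphism. ∎

### 3.3. Subdivision

**Theorem 3.6** (Mayer–Vietoris). *If $\dim B\le i+1$, then $\mathcal D=0$. Equivalently, $\Psi$ sends every Laurent square of $(B,f)$ to a cartesian square.*

*Proof.* For a smooth $U$-scheme $Y$, let $E(Y)$ be the total fibre of the square $\mathcal F(Y\times_UU_\epsilon)$. Let $\beta$ be a cohomology class of $E(U)=\mathcal D$.

*Step 1: supports.* Each $U_\epsilon$ is a limit of affine étale $U$-schemes. By Lemma 3.5, there are an integer $M$ and subsets $W_m\in\mathcal S_m$ for $m\le M$, compatible with the face maps, such that $\beta$ dies in
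$$\operatorname{Tot}_ME((U\times\Delta^\bullet)\setminus W_\bullet).\tag{3.1}$$
Choose $N$ for this $M$ as in Lemma 3.4. It suffices to show that $\beta$ dies in $\operatorname{Tot}_M\mathcal D_N^\bullet$.

*Step 2: slopes.* Let $\Sigma\subset U$ be the union of the fibres of the $W_m$ over all vertices. It has codimension at least $i$, so its closure in $\operatorname{Spec}B$ has dimension at most one. This is the only use of the hypothesis on the weight. By the Krull–Akizuki theorem, the residue fields of $\Sigma$ carry only finitely many valuations centred on $V(f)$. Hence $\Sigma$ omits all but finitely many slopes.

List all tuples $(v_0,\dots,v_M)$ in which $v_m$ is a vertex of $\Delta^m$, as $v^{(1)},\dots,v^{(R)}$. Choose slopes $\theta_1<\dots<\theta_R$ omitted by $\Sigma$. We claim that there is an $N_0$ with the following property:

> $(*)$ At a point of $U$ of slope $\theta_r$, a point $t\in\Delta^m$ at distance at most $|f|^{N_0}$ from a vertex does not lie in $W_m$.

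Here distance means the maximum norm of the difference of coordinates. To prove the claim, write $\theta_r=b/a$ and put $C=B[(g^a/f^b)^{\pm1}]$. The closure of the preimage of $\Sigma$ in $\operatorname{Spec}C$ is disjoint from $V(f)$. So for each vertex $v$ there is a polynomial $H$ over $C[1/f]$ which vanishes on $W_m$ and satisfies $H(v)\in1+fC$. If $N_0$ exceeds the powers of $f$ in its denominators, then $|H(t)|=1$. There are finitely many choices of $r,m,v$, which proves $(*)$.

*Step 3: moving barycentres.* For $1\le r<R$, choose positive integers with $\theta_r<b_r/a_r<\theta_{r+1}$, and put $\mu_r=g^{a_r}/f^{b_r}$. Let $\Pi\subset U$ be the union of the zero loci of the $1+\mu_r$. It omits all the slopes $\theta_s$. On $U^\circ=U\setminus\Pi$, define
$$c_0=1,\qquad c_r=\frac1{1+\mu_r}\quad(1\le r<R),\qquad c_R=0,\qquad e_r=c_{r-1}-c_r.$$
Then $\sum_re_r=1$. After multiplying each $(a_r,b_r)$ by a large integer, we have
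$$|e_r-\delta_{rs}|\le|f|^{N+N_0}\quad\text{at every point of slope }\theta_s.$$
Define $P_m=\sum_re_rv_m^{(r)}\in\Delta^m(U^\circ)$. At slope $\theta_s$, this point is within $|f|^{N+N_0}$ of the vertex $v_m^{(s)}$.

Form the barycentric subdivision with barycentres $P_m$. Explicitly, let $\partial$ be the alternating sum of the face inclusions, and set
$$\mathrm{sd}_0=\mathrm{id},\qquad \mathrm{sd}_m=P_m*(\partial\circ\mathrm{sd}_{m-1}),$$
where $*$ denotes the cone. Each $\mathrm{sd}_m$ is a formal sum of affine-linear endomorphisms of $\Delta^m$ over $U^\circ$. The usual formula for the boundary of a cone gives $\mathrm{sd}_m\circ\partial=\partial\circ\mathrm{sd}_{m-1}$.

*Step 4: the subdivided supports are negligible.* A simplex of $\mathrm{sd}_n$ has vertices $\iota_q(P_q)$ for $0\le q\le n$, where the $\iota_q:\Delta^q\to\Delta^n$ form a flag of faces. Let $v=\iota_0(\Delta^0)$. By our choice of tuples, there is an $s$ with $\iota_q(v_q^{(s)})=v$ for all $q\le n$. At slope $\theta_s$, all vertices of this simplex are then within $|f|^{N+N_0}$ of $v$.

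Let $\sigma:\Delta^m\to\Delta^n$ be this simplex or one of its faces. At slope $\theta_s$, it sends every $t$ with all $|t_\nu|\le|f|^{-N}$ to within $|f|^{N_0}$ of $v$. By $(*)$, the closed subset
$$(\Pi\times\Delta^m)\cup\sigma^{-1}(W_n)\subset U\times\Delta^m$$
omits $\theta_s$, relative to the ring $B^m_N$. Let $W'_m$ be the union of these subsets over all such $\sigma$ with $m\le n\le M$. The sets $W'_m$ are negligible, and are compatible with the face maps.

Pullback by $\mathrm{sd}$ is a chain map from (3.1) to $\operatorname{Tot}_ME((U\times\Delta^\bullet)\setminus W'_\bullet)$. Since $\mathrm{sd}_0=\mathrm{id}$, it commutes with the maps from $E(U)$. So $\beta$ dies in this last complex. That complex maps to the total complex of the defects of the rings $B_N^m$ with $W'_m$ removed. By Lemma 3.3, the latter is equivalent to $\operatorname{Tot}_M\mathcal D^\bullet_N$. Hence $\beta=0$ by the choice of $N$. ∎

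## 4. Rigidity and vanishing

We now prove the results of the introduction.

### 4.1. Rigidity

**Proposition 4.1.** *If $(B,f)$ is admissible and $\dim B\le i+1$, then $\Psi(B)=0$.*

*Proof.* Let $\mathcal R$ be the set of rings $B\subset A\subset\operatorname{Frac}B$ such that $A[1/f]$ is a localisation of $B[1/f]$. Each is a filtered union of members of $\mathcal R$ of finite type over $B$. These are admissible, and have dimension at most $\dim B$ by the dimension inequality. By finitariness, the conclusion of Theorem 3.6 holds for all $A\in\mathcal R$.

Suppose that $\Psi$ does not vanish on $\mathcal R$. It is uniformly bounded below, so we can choose a nonzero class $\beta$ of the least possible degree, on some member of $\mathcal R$. By Zorn's lemma and finitariness, we can enlarge that member to an $A\in\mathcal R$ which is maximal among those on which $\beta\ne0$. In particular, $f$ is not a unit of $A$. Maximality has three consequences.

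1. The ring $A$ is integrally closed in $A[1/f]$, by Lemma 2.1(2).
2. If $u\in A[1/f]$ and $fA[u]\subset A$, then $u\in A$, by Lemma 2.1(3).
3. If $g\in A[1/f]$ is nonzero, then $g\in A$ or $f/g\in A$. Indeed, by Mayer–Vietoris and minimality of the degree, $\beta$ remains nonzero on $A[g]$ or on $A[f/g]$.

Let $g\in A[1/f]\setminus A$. By (1), no positive power of $g$ lies in $A$. Then (3) gives $f/g^n\in A$ for all $n$, and (2) gives $1/g\in A$.

It follows that $A[1/f]$ is local, with maximal ideal $\mathfrak n=\bigcap_nf^nA$. Moreover $V=A/\mathfrak n$ is a valuation ring of its residue field. If $a\in A$ has no power in $fA$, then $f/a^n\in A$ for all $n$, so $a$ is a unit by (2). Thus $A$ is local with maximal ideal $\sqrt{fA}$, and $V^h$ is a henselian valuation ring. With $K=\operatorname{Frac}V^h$, flat base change gives a Milnor square
$$A^h=A^h[1/f]\times_KV^h.$$

The ring $A^h[1/f]$ is henselian along $\mathfrak nA^h$, since this property depends only on the nonunital ring $\mathfrak nA^h$. It is therefore henselian local with residue field $K$. It is also ind-étale over $B[1/f]$, so $\mathcal F(A^h[1/f])$ is in degrees $\le i$. Lemma 2.1(1) and rigidity of $T$ give $\Phi(A^h[1/f])\simeq\Phi(K)$. By Milnor excision,
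$$\Phi(A^h)\simeq\Phi(V^h)\simeq T(V^h)\simeq T(A/\sqrt{fA})\simeq\Phi(A/f).$$
So $\Psi(A)=0$, a contradiction. ∎

**Theorem 4.2** (Rigidity). *Let $B$ be of finite type over a field or over a discrete valuation ring of characteristic zero, with $\dim B\le i+1$. Then $\Phi(B^h_I,I)=0$ for every ideal $I\subset B$. Equivalently, the square of Theorem D is cartesian.*

*Proof.* We use induction on $\dim B$. By cdh descent for the cover by irreducible components, we may assume that $B$ is a domain. We may also assume $0\ne I\ne B$. If $B$ is not flat over its base ring, we replace the base by its residue field. If the base is a field of positive characteristic, finitariness lets us assume that it is finitely generated.

There is an $f\in I$ such that $(B,f)$ is admissible. In characteristic different from $p$, it suffices that $D(f)$ lie in the regular locus of the generic fibre. In characteristic $p$, choose a separating transcendence basis $u,y_1,\dots,y_s\in B$ over $\mathbb F_p$. Choose a nonzero $f_0\in uI$ such that $B[1/f_0]$ is regular, with basis of differentials $du,dy_1,\dots,dy_s$. Then take $f=f_0^pu$.

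Consider the fibre sequence
$$\Phi(B^h_I,f)\longrightarrow\Phi(B^h_I,I)\longrightarrow\Phi((B/f)^h_I,I).$$
Its last term vanishes by induction. Its first term is the colimit of the $\Psi(C)$, where $C$ runs through the étale neighbourhoods of $V(I)$. By Lemma 2.1(2), $\Psi(C)$ is the product of the $\Psi(C/\mathfrak q)$ over the minimal primes $\mathfrak q$ of $C$. Each pair $(C/\mathfrak q,f)$ is admissible, so these complexes vanish by Proposition 4.1. ∎

### 4.2. Local vanishing

Let $A$ be a noetherian local ring of dimension $d$. Assume that $i\ge\max(d,1)$, or that $A$ is henselian and $i\ge d-1$. We record how to pass to integral coefficients:

> $(**)$ If $\mathbb F_p(i)^{\rm mot}(A)$ is in degrees $\le i$ for all primes $p$, then so is $\mathbb Z(i)^{\rm mot}(A)$.

Indeed, $H^j_{\rm mot}(A,\mathbb Q(i))$ vanishes for $i<j\le2i$, and also for $j=2i+1$ if $A$ is henselian [B2, Proposition 2.4 and Remark 2.5]. It vanishes in the remaining degrees above $i$ by [B2, Theorem G]. So $H^j_{\rm mot}(A,\mathbb Z(i))$ is torsion for $j>i$. The hypothesis makes it torsion-free for $j\ge i+2$, and it is zero for $j=i+1$ by [B2, Corollary 2.10].

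We also note that a geometric local ring of dimension $d$ can be written as $B_{\mathfrak m}$, where $B$ is as in Theorem 4.2, $\dim B=d$, and $\mathfrak m$ is maximal. To arrange this, adjoin to the base lifts of a transcendence basis of the residue field, localise the base, and shrink $\operatorname{Spec}B$.

**Theorem 4.3.** *If $A$ is a geometric local ring and $i\ge\dim A-1$, then $\mathbb Z(i)^{\rm mot}(A^h)$ is in degrees $\le i$.*

*Proof.* Let $k$ be the residue field. For every prime $p$, Theorem 4.2 gives
$$\Phi(A^h)\simeq\Phi(k)\simeq T(k)\simeq T(A^h).$$
Apply Lemma 2.1(1) and $(**)$. ∎

**Theorem 4.4.** *If $A$ is a geometric local ring and $i\ge d=\dim A$, then $\mathbb Z(i)^{\rm mot}(A)$ is in degrees $\le i$.*

*Proof.* Write $H^j(-)=H^j_{\rm mot}(-,\mathbb Z(i))$, and let $j>i$. We use pro cdh descent [B2, Theorem B], and two facts about local rings from [B2, Lemma 3.26 and its proof]. First, $H^j$ is injective along nilpotent quotients. Second, $H^i$ is surjective along all quotients.

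We argue by induction on $d$, and then on the number of irreducible components. We may assume that $A$ is reduced. The case $d=0$ is that of a field, so assume $d\geq1$.

Suppose that $A$ is not a domain. Let $\mathfrak p$ be a minimal prime, and $J$ the intersection of the others. There is an exact sequence of pro-groups
$$\{H^{j-1}(A/(\mathfrak p+J^r))\}_r\longrightarrow H^j(A)\longrightarrow H^j(A/\mathfrak p)\oplus\{H^j(A/J^r)\}_r.$$
The last term vanishes by induction. If $j>i+1$, so does the first term. If $j=i+1$, the first term is a quotient of $H^i(A/\mathfrak p)$, so the first map is zero. Hence $H^j(A)=0$.

Now let $A$ be a domain. By finitariness, we may assume that $A=\mathcal O_{Y,y}$, with $Y$ integral, flat and of finite type over a ring $O$ which is a perfect field or a discrete valuation ring of characteristic zero. We construct a finite birational map from a hypersurface local ring to $A$.

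Take a system of parameters of the fibre of $Y$ through $y$, at a closed point specialising $y$. It gives a dominant map to affine space over $O$ which is quasi-finite at $y$. We can make this map generically étale by perturbing the parameters to high order. Let $(R,\mathfrak m_R)$ be the local ring of affine space at the image of $y$. It has dimension $d$. By Zariski's main theorem, $A=C_{\mathfrak m}$ for a finite $R$-subalgebra $C\subset A$.

Choose $z\in\mathfrak m$ lying in no other maximal ideal of $C$. Since $\mathfrak m_R$ is infinite, we can add to $z$ an element of $\mathfrak m_RC$ so that it generates $\operatorname{Frac}A$ over $\operatorname{Frac}R$. Let $\phi\in R[Z]$ be its minimal polynomial, and put
$$P=R[Z]_{(\mathfrak m_R,Z)},\qquad A'=P/\phi.$$
Then $A'\to A$ is finite and birational.

Since $\dim P=d+1\le i+1$, Theorem 4.2 and finitariness give $\Phi(P^h_{(\phi)})\simeq\Phi(A')$. The same holds for the rigid functor $T$. The ring $P^h_{(\phi)}$ is local and ind-smooth over $O$. Its motivic cohomology is therefore classical [EM], [BK], and is in degrees $\le i$ [Ge, Corollary 4.4]. Lemma 2.1(1) and $(**)$ now give $H^j(A')=0$.

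Let $\mathfrak c$ be the conductor of $A'\subset A$. In the exact sequence
$$H^j(A')\longrightarrow H^j(A)\oplus\{H^j(A'/\mathfrak c^r)\}_r\longrightarrow\{H^j(A/\mathfrak c^r)\}_r,$$
the last term vanishes by induction on $d$. Hence $H^j(A)=0$. ∎

**Corollary 4.5.** *Corollary C holds.*

*Proof.* On local rings, $\mathbb Z(i)^{\rm lisse}\simeq\tau^{\le i}\mathbb Z(i)^{\rm mot}$ [B2, Theorem D]. By Theorems 4.3 and 4.4, the comparison map is thus an equivalence on all stalks of the small $\tau$-site of $X$. This site has finite homotopy dimension, so the map is an equivalence. The other assertions follow from the descent spectral sequence, the bound $\operatorname{cd}_\tau X\le d$, and the isomorphism $\widehat K^M_i\cong H^i_{\rm mot}(-,\mathbb Z(i))$ for local rings over a field [EM, Theorem 7.12]. ∎

### 4.3. Sharpness

**Proposition 4.6.** *Let $0\le i\le d-2$ and $k=\mathbb C(u_1,\dots,u_i)$. Let $A$ be the local ring at the origin, or its henselisation, of the hypersurface*
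$$x_0x_1\cdots x_d=x_0^{d+2}+\dots+x_d^{d+2}\quad\text{in }\mathbb A^{d+1}_k.$$
*Then $H^{i+d}_{\rm mot}(A,\mathbb Z(i))/p\ne0$ for every prime $p$.*

*Proof.* We first work over $\mathbb C$. Put $h=\sum_\nu x_\nu^{d+2}$. The blowup $X$ of the hypersurface at the origin has equation $x_0\cdots x_d=th$ in the tautological line bundle over $\mathbb P^d$. Its exceptional fibre $E$ is the union of the coordinate hyperplanes. The Fermat hypersurface $h=0$ is transverse to all coordinate strata, so $X$ is smooth outside $E\cap\{h=0\}$. Choose a resolution $X'\to X$ which is an isomorphism over the smooth locus, and let $E'$ be the preimage of $E$.

The cover of $E$ by its components has nerve $S^{d-1}$. It gives a class in $H^{d-1}_{\rm cdh}(E,\mathbb F_p)$, whose pullback to $E'$ we call $\xi$. The nonnegative real points of $E$ form a sphere $S^{d-1}$ on which $h\neq0$. This sphere lifts to $E'(\mathbb C)$, and $\xi$ restricts to a generator of its top cohomology. So the étale realisation of $\xi$ is nonzero. By the Künneth formula, the class
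$$\xi\cdot\{u_1,\dots,u_i\}\in H^j_{\rm mot}(E'_k,\mathbb F_p(i)),\qquad j=i+d-1,$$
is nonzero as well.

In characteristic zero, $\mathcal F$ satisfies cdh descent [EM]. This gives an exact sequence
$$H^j\mathcal F(X'_A)\oplus H^j\mathcal F(k)\longrightarrow H^j\mathcal F(E'_k)\longrightarrow H^{j+1}\mathcal F(A).$$
The first term vanishes, because $j>2i$ and $X'_A$ is a limit of smooth $k$-schemes. Hence $H^{i+d}_{\rm mot}(A,\mathbb F_p(i))\ne0$. By [B2, Theorem G], this group is $H^{i+d}_{\rm mot}(A,\mathbb Z(i))/p$. ∎
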